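# The convex sunflower theorem by sliding a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that a hyperplane meeting all $d+1$ petals of a sunflower of convex open sets in $\mathbb R^d$ must meet its center. We prove this in three short steps, using Radon's lemma and one ball. The proof needs no induction, separation theorem, density argument or perturbation. The same ball also gives Jeffs' theorem on $k$-flexible sunflowers, with Helly's theorem in place of Tverberg's.

## 1. The theorem and its known proofs

Sets $U_1,\dots,U_n$ form a *sunflower* with *center* $U$ if $U_i\cap U_j=U\neq\emptyset$ for all $i\ne j$. The sets $U_i$ are its *petals*.

**Theorem 1** (Jeffs [2, Theorem 1.1]). *Let $U_1,\dots,U_{d+1}$ be a sunflower of convex open sets in $\mathbb R^d$ with center $U$. Every hyperplane $H$ that meets all the $U_i$ also meets $U$.*

The planar case is due to Lienkaemper, Shiu and Woodstock [4, Lemma 3.2]. I know of two published proofs of the general case.

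* The original proof [2] is an induction on $d$. It truncates the petals and perturbs $H$ until $\overline U$ has a unique point nearest to $H$. A pigeonhole argument and further perturbations then produce a counterexample in dimension $d-1$.
* Jeffs later proved a generalization to $k$-flexible sunflowers [3, Section 7]. That proof combines Tverberg's theorem with lemmas about halfspaces that support $U$ at a dense set of boundary points. For $k=1$, Tverberg's theorem reduces to Radon's lemma, and the result is the simplest earlier proof of Theorem 1 known to me.

Jeffs [2] also credits Zvi Rosen with an independent proof using Radon's lemma. I know of no written version of it, so I cannot compare with it.

**What is new.** The idea of using Radon's lemma belongs to Rosen and Jeffs. The contribution here is Steps 2 and 3 below, which replace the rest of the argument. Instead of analyzing the whole boundary of $U$, they directly produce one point that is outside the center but lies in two petals. Section 3 makes the comparison precise. Section 4 extends the argument to a piercing theorem and is not needed for Theorem 1.

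## 2. The proof

We use two elementary facts, and include their proofs.

**(a) Radon's lemma.** *Given $d+1$ points $p_i$, not necessarily distinct, in a hyperplane of $\mathbb R^d$, the indices can be split into nonempty sets $I,J$ such that $\operatorname{conv}\{p_i:i\in I\}$ meets $\operatorname{conv}\{p_j:j\in J\}$.*

The points are affinely dependent, so $\sum a_ip_i=0$ and $\sum a_i=0$ for some $a_i$ not all zero. Let $I=\{i:a_i>0\}$, let $J$ be its complement, and scale so that $\sum_I a_i=1$. Then $\sum_I a_ip_i=\sum_J(-a_j)p_j$ is a common point.

**(b)** *The convex hull of an open set is open.*

To move a convex combination by a small vector, move each of its points by that vector.

**Proof of Theorem 1.**

*Step 1: take a Radon point.* Pick $p_i\in U_i\cap H$. Let $I,J$ be as in (a), and let $p\in H$ be a common point of the two hulls. The set
$$K=\operatorname{conv}\Big(\bigcup_{i\in I}U_i\Big)\cap\operatorname{conv}\Big(\bigcup_{j\in J}U_j\Big)$$
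is open and convex, and it contains $U$ and $p$. We claim that $p\in U$. Suppose not.

*Step 2: slide a ball from $U$ toward $p$.* Take a closed ball in $U$ whose radius $r>0$ is so small that its translate centered at $p$ lies in $K$. Slide the ball straight toward $p$. By convexity it stays in $K$. The distance from its center to the closed set $\mathbb R^d\setminus U$ goes continuously from at least $r$ to $0$, so it equals $r$ at some position $c$. The open ball $B$ of radius $r$ about $c$ then lies in $U$, and its boundary contains a point $y\in K\setminus U$.

*Step 3: the point $y$ lies in two petals.* Since $K$ is open and contains $y$, it has points strictly beyond the tangent hyperplane of $B$ at $y$, that is, points $x$ with
$$\langle x-y,\;y-c\rangle>0.$$
Some petal $U_i$ with $i\in I$ also contains such a point $x$, since otherwise the convex hull of these petals would contain none. The line from $x$ through $y$ enters $B$ just after passing $y$: for small $t>0$,
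$$|y+t(y-x)-c|^2=r^2-2t\langle x-y,\,y-c\rangle+t^2|x-y|^2<r^2.$$
As $B\subseteq U\subseteq U_i$, the point $y$ lies between two points of $U_i$. Hence $y\in U_i$. In the same way, $y\in U_j$ for some $j\in J$. Thus $y\in U_i\cap U_j=U$, a contradiction. $\qquad\blacksquare$

## 3. Comparison and credit

In outline, the proof in [3] for $k=1$ needs three things besides the Radon point.

1. At a dense set of points of $\partial U$, there is a supporting halfspace of $U$ containing all but at most one petal.
2. Supporting halfspaces at a dense set of boundary points suffice to cut out $\overline U$.
3. These two lemmas place the Radon point in $\overline U$. A perturbation is then needed to obtain the conclusion for $U$ itself.

None of these is proved or used above, and neither is the existence of supporting hyperplanes. The only hyperplane besides $H$ is the tangent hyperplane of a ball, given by an explicit formula. From analysis we use only the intermediate value theorem and the existence of a nearest point in a nonempty closed set. The case $d=1$, unbounded petals and degenerate positions of the $p_i$ need no separate treatment.

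Touching a closed set with a ball is a classical device, familiar for example from the proof of Hopf's maximum principle.

Steps 2 and 3 actually show that $K=U$ for every split of the petals into two nonempty groups. This identity has an antecedent in lattice theory. For bounded petals it follows by repeated use of the *meet-semidistributive law*
$$X\cap Y=X\cap Z\quad\Longrightarrow\quad X\cap\operatorname{conv}(Y\cup Z)=X\cap Y$$
for bounded open convex sets containing a common point. That law is the polar form of the join-semidistributivity of compact convex sets; see Bergman [1]. I therefore claim no novelty for the identity itself. I have not seen it connected with the sunflower theorem or proved as above, and our proof uses neither the law nor polarity.

## 4. The same ball handles flexible sunflowers

In this section we use Helly's theorem [5, Section 1.3]: *if finitely many convex sets in $\mathbb R^d$ have empty intersection, then some $d+1$ or fewer of them have empty intersection.*

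**Theorem 2.** *Let $U_1,\dots,U_n$ be convex open sets in $\mathbb R^d$ with nonempty intersection $U$. Suppose a convex set $P$ meets every $U_i$ but misses $U$. Then there is a set of at most $d$ points outside $U$ that meets every $U_i$.*

*Proof.* For $y\notin U$, let $K_y$ be the convex hull of the union of those $U_i$ that miss $y$. At least one $U_i$ misses $y$, so $K_y$ is an open convex set containing $U$. Only finitely many different sets $K_y$ occur. Hence their intersection $K$ is also an open convex set containing $U$.

We claim that $K=U$. Otherwise, apply Step 2 to a point $p\in K\setminus U$. This gives an open ball $B\subseteq U$ with a boundary point $y\in K\setminus U$. Since $y$ lies in the open set $K_y$, one of the sets $U_i$ defining $K_y$ has a point strictly beyond the tangent hyperplane of $B$ at $y$. As in Step 3, this forces $y\in U_i$, contrary to the definition of $K_y$.

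So $P$ and the sets $K_y$ have empty intersection. By Helly's theorem, some $d+1$ or fewer of them already do. One of these must be $P$, because every $K_y$ contains $U$. Thus
$$P\cap K_{y_1}\cap\dots\cap K_{y_m}=\emptyset$$
for some $y_1,\dots,y_m\notin U$ with $m\le d$. A set $U_i$ missing all of $y_1,\dots,y_m$ would lie in each of $K_{y_1},\dots,K_{y_m}$, and so would miss $P$. Hence every $U_i$ contains one of these points. $\qquad\blacksquare$

Following [3], call $U_1,\dots,U_n$ a *$k$-flexible sunflower* if their intersection $U$ is nonempty and each point outside $U$ lies in at most $k$ of them.

**Corollary 3** (Jeffs [3]). *Let $U_1,\dots,U_n$ be a $k$-flexible sunflower of convex open sets in $\mathbb R^d$ with $n\ge dk+1$, and let $p_i\in U_i$ for each $i$. Then $\operatorname{conv}\{p_1,\dots,p_n\}$ meets $U$.*

*Proof.* Otherwise, Theorem 2 with $P=\operatorname{conv}\{p_1,\dots,p_n\}$ gives at most $d$ points outside $U$ that together meet all $n$ petals. Each lies in at most $k$ petals, so $n\le dk$, a contradiction. $\qquad\blacksquare$
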